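\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}

\begin{document}

\title{Planar fronts for two-dimensional quasiperiodic Fisher-KPP equations}
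\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct planar fronts for Fisher-KPP equations in two-dimensional quasiperiodic media of arbitrary amplitude. The media are smooth and have at most four frequencies. These satisfy a Diophantine condition, which holds for almost every choice and for the standard planar quasicrystals. To each ray we attach an explicit interval of speeds, starting at the spreading speed. For almost every ray whose interval is nonempty, we obtain a front with the minimal speed and fronts with almost every other speed in the interval. All of them, including the critical one, have quasiperiodic profiles.

The main step is a Floquet-Bloch theorem with no smallness assumption. At every level above the principal eigenvalue, and for almost every direction, the linearized equation has a positive solution which is the product of an exponential and a smooth quasiperiodic function. The proof combines the topology of the plane with the convexity of the generalized principal eigenvalue.
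\end{abstract}

\noindent{\bf Key-words:} generalized transition fronts, quasiperiodic media, Fisher-KPP equation, generalized principal eigenvalues, Bloch solutions, correctors.

\medskip
\noindent{\bf AMS classification:} 35B15, 35B27, 35C07, 35J10, 35K57

\section{Introduction and main results}

\subsection{Introduction}

The subject of this paper is the Fisher-KPP equation in the plane
\begin{equation}\label{eq:main}
u_t-\nabla\cdot\big(a(\Omega x)\nabla u\big)=c(\Omega x)\,u(1-u),\qquad t\in\R,\ x\in\R^2.
\end{equation}
Here $\Omega$ is a real $M\times2$ matrix, whose rows are the frequencies of the medium. The coefficients are defined on the torus $\T=\R^M/\Z^M$ and always satisfy
$$a,c\in C^\infty(\T),\qquad \min a>0,\qquad \min c>0.$$
Neither is assumed to be close to a constant. We look for solutions of the following kind.

\begin{defi}\label{def:front}
A \emph{planar front} with normal $e\in\Sp$ and speed $s>0$ is a positive classical solution of \eqref{eq:main} of the form
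$$u(t,x)=U(x\cdot e-st,\Omega x),$$
where $U\in C(\R\times\T)$ and $U(-\infty,\theta)=1$, $U(+\infty,\theta)=0$ uniformly in $\theta\in\T$.
\end{defi}

Each level set of such a solution remains at bounded distance from the moving line $x\cdot e=st$. A planar front is thus an almost planar transition front in the sense of Berestycki and Hamel \cite{BH12}, and its profile inherits the frequencies of the medium.

For constant coefficients, these are the travelling waves of Fisher \cite{Fisher} and of Kolmogorov, Petrovsky and Piskunov \cite{KPP}, which exist when $s\geq2\sqrt{ac}$. For periodic coefficients they are the pulsating fronts, which exist in every direction from a minimal speed on \cite{BH02,BHR}. Their leading edge is described by a \emph{Bloch solution} of the linearized equation, that is, an exponential multiplied by a positive periodic function. The Krein-Rutman theorem provides this solution.

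Beyond the periodic case, the theory is essentially one-dimensional. Transition fronts may fail to exist \cite{NRRZ}. Zlato\v s \cite{Zlatos} constructed them on the line under a spectral condition, and also obtained entire solutions in higher dimension. For almost periodic media on the line, Nadin and Rossi \cite{NR} proved existence for all average speeds in an explicit interval $[w^*,\underline w)$. Liang, Wang, Zhou and Zhou \cite{LWZZ} treated lattice equations, and Liang, Xu, Zhou and Zhou \cite{LXZZ} recently excluded speeds above $\underline w$. In all these existence results on the line, ordinary differential equations supply the substitute for Bloch solutions. The first open problem in \cite{NR} asks whether such solutions, and the corresponding fronts, exist in higher dimension.

In almost periodic media of any dimension, the spreading speeds of compactly supported data are known \cite{BN}. They only require approximate eigenfunctions \cite{LS}. A planar front calls for more: an exact solution of the linearized equation which stays within constant factors of an exponential. In the language of homogenization, this is a bounded corrector for a viscous Hamilton-Jacobi equation. The general result of Cardaliaguet and Souganidis \cite{CS} gives sublinear correctors, which do not keep a level set near a line. To our knowledge, quasiperiodic eigenfunctions for multi-dimensional Schr\"odinger operators have been constructed only in perturbative regimes, such as small potentials \cite{Kozlov} or high energies \cite{KS}. For large potentials they can be destroyed by localization.

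We answer the question of \cite{NR} in dimension two, for Diophantine media with at most four frequencies and of any amplitude. Localization may occur in these media, but we show that it affects only a negligible set of directions of propagation.

\subsection{Statement of the results}

The linearization of \eqref{eq:main} at $u\equiv0$ involves the operator
$$\cL\phi:=\nabla\cdot\big(a(\Omega x)\nabla\phi\big)+c(\Omega x)\phi.$$
For $p\in\R^2$, define the generalized principal eigenvalue
\begin{equation}\label{eq:k}
k(p):=\inf\big\{\lambda:\ \cL\phi\leq\lambda\phi\ \text{ for some }\phi=e^{-p\cdot x}\psi(\Omega x),\ \psi\in C^\infty(\T),\ \psi>0\big\}.
\end{equation}
The function $k$ is convex and even, grows quadratically, and has minimum $\lambda_1:=k(0)>0$ (Lemma \ref{lem:k}). For $\gamma>\lambda_1$ and $\xi\in\R^2$, let
\begin{equation}\label{eq:mu}
\mu(\gamma,\xi):=\max\{p\cdot\xi:\ k(p)\leq\gamma\},\qquad
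\underline\mu(\xi):=\lim_{\gamma\searrow\lambda_1}\mu(\gamma,\xi).
\end{equation}
The two thresholds of \cite{NR} now depend on a ray $\xi\in\Sp$:
$$w^*(\xi):=\inf_{\gamma>\lambda_1}\frac{\gamma}{\mu(\gamma,\xi)}=\inf_{p\cdot\xi>0}\frac{k(p)}{p\cdot\xi},\qquad
\underline w(\xi):=\frac{\lambda_1}{\underline\mu(\xi)}\in(0,+\infty].$$
The first one is the spreading speed along $\xi$ \cite{BN}.

The following condition on the frequencies is in force in the whole paper.

\begin{hyp}\label{hyp}
For every $\tau>1$ there is $C>0$ such that $|\Omega^Tm|\geq C^{-1}|m|^{-\tau}$ for all $m\in\Z^M\setminus\{0\}$.
\end{hyp}

It forces $M\leq4$, and it holds for almost every $\Omega$ when $M\leq4$; see Section \ref{sec:scope}. Our first theorem concerns the linearized equation.

\begin{thm}\label{thm:bloch}
For every $\gamma>\lambda_1$ and almost every $\xi\in\Sp$, the maximum in \eqref{eq:mu} is attained at a single point $p=p(\gamma,\xi)$, and the following properties hold:
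\begin{enumerate}[(i)]
\item There is a positive function $\psi\in C^\infty(\T)$, unique up to a constant factor, such that $\phi(x)=e^{-p\cdot x}\psi(\Omega x)$ satisfies $\cL\phi=\gamma\phi$ in $\R^2$.
\item There are a positive multiple $\nu$ of $\xi$ and a positive definite quadratic form $\mathcal Q$ such that
$$k(p+q)=\gamma+\nu\cdot q+\mathcal Q(q)+O(|q|^3)\quad\text{as }q\to0.$$
\end{enumerate}
\end{thm}

The vector $\nu=\nabla k(p)$ is the group velocity. In an anisotropic medium it need not be parallel to $p$, which gives the normal of the front. We index the fronts by the direction of $\nu$.

\begin{thm}\label{thm:fronts}
The following properties hold:
\begin{enumerate}[(i)]
\item For almost every $\xi\in\Sp$ such that $w^*(\xi)<\underline w(\xi)$, the next statement is true for $w=w^*(\xi)$ and for almost every $w\in(w^*(\xi),\underline w(\xi))$.

Let $\gamma>\lambda_1$ be the smallest solution of $\gamma/\mu(\gamma,\xi)=w$. Then the conclusions of Theorem \ref{thm:bloch} hold at $(\gamma,\xi)$, and there is a time-increasing planar front with
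$$e=\frac p{|p|},\qquad s=\frac\gamma{|p|}=w\,e\cdot\xi.$$
As $z\to+\infty$, its profile satisfies, uniformly in $\theta$,
$$U(z,\theta)\sim
\begin{cases}
e^{-|p|z}\psi(\theta)&\text{if }w>w^*(\xi),\\
|p|z\,e^{-|p|z}\psi(\theta)&\text{if }w=w^*(\xi).
\end{cases}$$
\item For every $\xi\in\Sp$, there is no planar front with $s<w^*(\xi)\,e\cdot\xi$.
\end{enumerate}
\end{thm}

The relation $s=w\,e\cdot\xi$ says that the front moves along the ray $\xi$ with speed $w$. The condition $w^*<\underline w$ is the same as in \cite{NR}. Statement (ii) follows directly from \cite{BN}, and is included to show that the fronts with $w=w^*(\xi)$ are the slowest ones.

These fronts form a two-parameter family, and their existence has a consequence for the Cauchy problem.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item If $w^*(\xi)<\underline w(\xi)$ for some $\xi$, then the set of pairs $(e,s)$ for which a planar front exists is not Lebesgue negligible in $\Sp\times(0,+\infty)$.
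\item If $w^*(\xi)<\underline w(\xi)$ for all $\xi$, then the spreading set $\mathcal W:=\{w\xi:\ \xi\in\Sp,\ 0\leq w\leq w^*(\xi)\}$ is strictly convex.
\end{enumerate}
\end{cor}

Several questions are not settled here.
\begin{itemize}
\item What happens with five or more frequencies, or in dimension three? Both restrictions are used in an essential way in Proposition \ref{prop:key}.
\item Does Theorem \ref{thm:bloch} hold on an open set of pairs $(\gamma,\xi)$?
\item Can a planar front exist when $w^*(\xi)=\underline w(\xi)$ for all $\xi$?
\end{itemize}

Finally, as on the line, the condition $w^*<\underline w$ puts no restriction on the oscillation of the medium.

\begin{lem}\label{lem:nonempty}
If $c$ is constant, then $\underline w\equiv+\infty$. For arbitrary $a$ and $c$, one has $w^*<\underline w$ on $\Sp$ after replacing $c$ by $c+c_0$ with $c_0$ large enough.
\end{lem}

\subsection{Scope of Hypothesis \ref{hyp} and exceptional directions}\label{sec:scope}

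By Dirichlet's principle, $|\Omega^Tm|\leq C|m|^{-(M-2)/2}$ for infinitely many $m$ when $M\geq3$. So Hypothesis \ref{hyp} implies $M\leq4$. Conversely, within a bounded set of matrices, the inequality $|\Omega^Tm|\leq|m|^{-\tau}$ defines a set of measure $O(|m|^{-2\tau-2})$. This is summable over $\Z^M\setminus\{0\}$ if $M\leq4$ and $\tau>1$, and the hypothesis then holds for almost every $\Omega$. In particular, our results cover the superposition of two periodic media, for almost every pair of lattices.

They also cover quasicrystals with pentagonal, octagonal or dodecagonal symmetry. Identify $\R^2$ with $\mathbb C$, and let the rows of $\Omega$ be $1,\omega,\omega^2,\omega^3$, where $\omega$ is a primitive root of unity of order $5$, $8$ or $12$. Then $\Omega^Tm$ is a nonzero algebraic integer in a totally complex field of degree four. Its norm is at least $1$ and its conjugates are $O(|m|)$, whence $|\Omega^Tm|\geq C^{-1}|m|^{-1}$.

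Exceptional directions cannot be avoided in Theorem \ref{thm:bloch}, and ``almost every $\xi$'' cannot be replaced by ``almost every $p$''. Take $a\equiv1$ and $\Omega x=(x_2,\alpha x_2)$, and suppose that the one-dimensional operator in $x_2$ has a positive Lyapunov exponent $\mu_0$ at $\lambda_1$. For examples, see \cite{Bjerklov} and \cite{LXZZ}. Then $k(p)=p_1^2+\lambda_1$ in the strip $|p_2|\leq\mu_0$, see \cite{NR}. A Bloch solution with $p$ in this strip would give a solution $e^{-p_2x_2}\psi$ of the one-dimensional equation at level $\lambda_1$. If $p_2=0$, this implies $\mu_0=0$ by \cite{NR}. If $p_2\neq0$, reduction of order gives a second solution comparable to $e^{p_2x_2}$, so that $\lambda_1$ is not in the spectrum. Both conclusions are false. Thus a whole strip of vectors $p$ carries no Bloch solution. It corresponds to just two rays, $\xi=(\pm1,0)$.

\section{Properties of the linearized problem}

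We identify a function $f$ on $\T$ with its restrictions $x\mapsto f(\theta+\Omega x)$ to the \emph{leaves}, indexed by $\theta\in\T$. The operators $\nabla$ and $\Delta$ act in the variable $x\in\R^2$. In contrast, the Lipschitz constant $\Lip f$ and the norms $\|f\|_{C^m}$ refer to all $M$ variables of the torus. We write $\|f\|$ for the sup norm and $\osc f=\max f-\min f$. The space $\cX$ consists of the functions that are continuous on $\T$ together with their derivatives in $x$ up to order two. Hypothesis \ref{hyp} will be used only with $\tau=1.009$, and we fix this value.

\subsection{The generalized principal eigenvalue}

For $v\in\cX$, set
$$F_p[v]:=\nabla\cdot\big(a(\nabla v-p)\big)+a|\nabla v-p|^2+c,$$
so that $\cL(e^{v-p\cdot x})=F_p[v]\,e^{v-p\cdot x}$. We use the following result of Lions and Souganidis \cite{LS} (see also \cite{BN}), in which the sign of $c$ plays no role. For $\e>0$, the equation $F_p[v_\e]=\e v_\e$ has a unique solution $v_\e\in\cX$, and $\e v_\e$ converges uniformly to a constant as $\e\to0$.

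At a maximum point of $v-v'$ one has $F_p[v]\leq F_p[v']$. Since functions of $\cX$ can be mollified and the leaves are dense, the above constant is $k(p)$, and
\begin{equation}\label{eq:minmax}
\min F_p[v]\leq k(p)\leq\max F_p[v]\qquad\text{for all }v\in\cX.
\end{equation}

\begin{lem}\label{lem:k}
The function $k$ is convex and even, and
$$\min c+|p|^2\min a\leq k(p)\leq C(1+|p|^2).$$
\end{lem}

\begin{proof}
Convexity follows from that of $(p,v)\mapsto F_p[v]$. For the upper bound take $v=0$ in \eqref{eq:minmax}, and for the lower bound integrate $F_p[v_\e]$ over $\T$. Integration by parts gives $\int_\T e^{v+v'}F_p[v]=\int_\T e^{v+v'}F_{-p}[v']$. Choosing for $v$ and $v'$ the functions $v_\e$ associated with $p$ and $-p$, we get $k(p)=k(-p)$.
\end{proof}

Consequently $\mu$ is continuous, convex and positively homogeneous in $\xi$, and concave and nondecreasing in $\gamma$. For $\xi\in\Sp$ it is positive, and it is comparable to $\sqrt\gamma$ for large $\gamma$.

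\subsection{Regular directions}

We first describe how a leaf fills the torus. The proof is the classical Fourier argument for transference theorems; compare \cite{Ban}.

\begin{lem}\label{lem:fill}
\begin{enumerate}[(i)]
\item There is $C$ such that, for $0<\delta\leq1$, the image under $\Omega$ of any disc of radius $C\delta^{-\tau}$ is $\delta$-dense in $\T$.
\item There is a set $\mathcal D\subset\Sp$ of full measure with the following property. If $\xi\in\mathcal D$ and $T$ is large enough, depending on $\xi$, then the image under $\Omega$ of any translate of the rectangle
$$\{x:\ |x\cdot\xi|\leq T^{0.85},\ |x\cdot\xi^\perp|\leq T^{0.44}\}$$
is $T^{-0.61}$-dense in $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi\not\equiv0$ be a real Schwartz function on $\R^{2+M}$ whose Fourier transform is supported in the open ball of radius $1/2$. Choose $C_0$ so large that $G:=(C_0^2-|\cdot|^2)\varphi^2$ has positive integral. Then $\widehat G$ is supported in the open unit ball. Let $A$ be a $2\times2$ matrix and $K>0$, and suppose that
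\begin{equation}\label{eq:nores}
|A^T\Omega^Tm|\geq1\qquad\text{for all }m\in\Z^M\text{ with }0<|m|<K.
\end{equation}
For $\theta\in\R^M$, Poisson's formula gives
$$\int_{\R^2}\sum_{j\in\Z^M}G\big(y,K(\Omega Ay-\theta+j)\big)\,dy
=K^{-M}\sum_{m\in\Z^M}e^{-2\pi im\cdot\theta}\,\widehat G\Big(-A^T\Omega^Tm,\frac mK\Big).$$
Only $m=0$ contributes to the last sum, which is therefore positive. Hence $G$ is positive at one of the points on the left. This shows that $\{\Omega Ay:|y|\leq C_0\}$ is $(C_0/K)$-dense in $\T$, and so are its translates. For (i), take $K=C_0/\delta$ and $A=CK^\tau\,\mathrm{Id}$.

For (ii), take $K=C_0T^{0.61}$ and $A=C_0^{-1}\mathrm{diag}(T^{0.85},T^{0.44})$ in the basis $(\xi,\xi^\perp)$. Let $T'$ be a power of $2$. If \eqref{eq:nores} fails for some $T\in[T',2T']$, then there is $m$ with
$$0<|m|\leq CT'^{\,0.61},\qquad|\Omega^Tm|\leq CT'^{\,-0.44},\qquad|\Omega^Tm\cdot\xi|\leq CT'^{\,-0.85}.$$
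For a given $m$, the last condition defines a set of $\xi$ of measure at most $CT'^{\,-0.85}/|\Omega^Tm|$. By Hypothesis \ref{hyp}, the points $\Omega^Tm$ under consideration are at distance at least $\rho=C^{-1}T'^{\,-0.61\tau}$ from one another and from $0$. Comparing with an integral, we see that the sum of $1/|\Omega^Tm|$ over these points is at most $C\rho^{-2}T'^{\,-0.44}$. The exceptional set of $\xi$ thus has measure at most $CT'^{\,1.22\tau-1.29}$. The exponent is negative, and the Borel-Cantelli lemma concludes the proof.
\end{proof}

\begin{defi}
A pair $(\gamma,\xi)\in(\lambda_1,+\infty)\times\Sp$ is \emph{regular} if $\xi\in\mathcal D$ and there is $C>0$ such that
\begin{equation}\label{eq:second}
\mu(\gamma,\xi+y)+\mu(\gamma,\xi-y)-2\mu(\gamma,\xi)\leq C|y|^2\qquad\text{for all }y\in\R^2.
\end{equation}
\end{defi}

A convex homogeneous function is Lipschitz continuous and twice differentiable almost everywhere. So, for each $\gamma$, the pair $(\gamma,\xi)$ is regular for almost every $\xi$. The set of regular pairs is measurable. We shall prove the conclusions of Theorem \ref{thm:bloch} for every regular pair, and we fix one until the end of this section.

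Let $p$ be a maximizer in \eqref{eq:mu}; then $k(p)=\gamma$. Since $\mu(\gamma,\xi-y)\geq p\cdot(\xi-y)$, condition \eqref{eq:second} gives $\mu(\gamma,\xi+y)\leq p\cdot(\xi+y)+C|y|^2$. If $k(p')\leq\gamma$, the choice $y=(p'-p)/(2C)$ yields
\begin{equation}\label{eq:disc}
(p'-p)\cdot\xi+\frac1{4C}|p'-p|^2\leq0.
\end{equation}
In particular $p$ is unique.

Next we remove the diffusion coefficient by the Liouville transformation. Put
$$V:=\frac{c-\gamma}a-\frac{\Delta\sqrt a}{\sqrt a},\qquad\cH_q[v]:=\Delta v+|\nabla v-q|^2+V.$$
Then
\begin{equation}\label{eq:liouville}
F_q[v]-\gamma=a\,\cH_q\big[v+\tfrac12\ln a\big].
\end{equation}
Let $H$ be the function $k$ associated with the coefficients $(1,V)$ in place of $(a,c)$. It is convex, and by \eqref{eq:minmax} and \eqref{eq:liouville}, $H(q)$ has the same sign as $k(q)-\gamma$. Thus
$$H(p)=0>H(0).$$
We will use \eqref{eq:disc} in the following form.

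\begin{lem}\label{lem:curv}
There is $C$ such that, for all $n\in\Sp$ and $R\geq1$,
$$\max_\pm H\Big(p\pm\frac nR\Big)\geq\frac1{CR}\Big(|n\cdot\xi|+\frac1R\Big).$$
\end{lem}

\begin{proof}
We may assume $n\cdot\xi\geq0$. Call $g(p')$ the left-hand side of \eqref{eq:disc}, and take $p'=p+n/R$. Then $g(p')>0$, so $H(p')>0$, and $H(tp')=0$ for some $t\in(0,1)$. Convexity gives $H(p')\geq(1-t)|H(0)|$. On the other hand, $g(p')\leq g(p')-g(tp')\leq C(1-t)$.
\end{proof}

We also record that
\begin{equation}\label{eq:grad}
\|\nabla v\|\leq C\qquad\text{whenever }v\in\cX\text{ and }\|\cH_p[v]\|\leq C',
\end{equation}
with $C$ depending on $C'$. Indeed, $\phi=e^{v-p\cdot x}$ solves $\Delta\phi=(\cH_p[v]-V)\phi$, and the Harnack inequality and interior estimates give $|\nabla\phi|\leq C\phi$.

\subsection{Rigidity of approximate solutions}

The next proposition is the core of the paper. It says that two approximate solutions of $\cH_p[v]=0$ nearly differ by a constant. The numerical exponents have not been optimized.

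\begin{prop}\label{prop:key}
There is $T_0$ with the following property. Let $T\geq T_0$ and $1\leq E\leq T^{0.52}$, and let $v_1,v_2\in\cX$ satisfy
$$\|\cH_p[v_i]\|\leq\frac1T,\qquad\osc v_i\leq E,\qquad\Lip v_i\leq ET^{0.505}\qquad(i=1,2).$$
Then $\osc(v_1-v_2)\leq ET^{-0.01}$.
\end{prop}

The idea is as follows. If $v_1-v_2$ is far from constant, there are long arcs on which it is nearly maximal and long arcs on which it is nearly minimal. Quasiperiodicity reproduces both kinds of arcs all over the plane. As they cannot cross, they are almost straight and parallel. They then act as barriers for the diffusion associated with $v_1$. This makes $H$ too flat in the transversal direction, in contradiction with Lemma \ref{lem:curv}. The use of non-crossing curves is borrowed from the theory of minimal geodesics on the two-torus \cite{Hedlund,Bangert}, which was applied to periodic homogenization in \cite{MTY}. Here there are no exact periods, and the curves are sample paths of diffusions.

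\begin{proof}
Let $f=v_1-v_2$, $\overline f=\max f$, $\underline f=\min f$ and $h=\overline f-\underline f$. Assume that $h>ET^{-0.01}$. Below, $T$ is large, and the constants and the symbols $o(\cdot)$ are uniform in $E,v_1,v_2$. Set
$$\ell=T^{0.98},\qquad W=T^{0.53},\qquad r=T^{0.525},\qquad\delta=T^{-0.52},\qquad\eta=ET^{-0.012}.$$
Then
\begin{equation}\label{eq:scales}
\eta=o(h),\qquad\ell/T=o(\eta),\qquad\delta\Lip f=o(\eta),\qquad E=o(r),\qquad r=o(W).
\end{equation}
By Lemma \ref{lem:fill}(i), the image under $\Omega$ of any disc of radius $r$ is $\delta$-dense in $\T$.

\medskip\noindent\emph{Step 1. Two diffusions.}
Let $\cG_i=\Delta+2(\nabla v_i-p)\cdot\nabla$. We denote by $\Pro^i_\theta$ the law of the diffusion $X$ with generator $\cG_i$ on the leaf $\theta$, started at $X_0=0$, and we write $f_t=f(\theta+\Omega X_t)$. The drift is bounded by \eqref{eq:grad}. The exponential inequality for Brownian motion therefore gives
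\begin{equation}\label{eq:speed}
\Pro^i_\theta\big(\exists t\geq0:\ |X_t|\geq C_1t+y\big)\leq4e^{-y}\qquad(y>0).
\end{equation}
We have
$$\cG_1f=\cH_p[v_1]-\cH_p[v_2]+|\nabla f|^2\geq-\frac2T,\qquad
\cG_2f=\cH_p[v_1]-\cH_p[v_2]-|\nabla f|^2\leq\frac2T.$$
So $\overline f-f_t+2(t_1-t)/T$ is a nonnegative supermartingale on $[0,t_1]$ under $\Pro^1_\theta$, and
\begin{equation}\label{eq:doob}
\Pro^1_\theta\Big(\min_{t\leq t_1}f_t\leq\overline f-y\Big)\leq\frac{\overline f-f(\theta)+2t_1/T}{y}.
\end{equation}
The symmetric estimate holds for $f_t-\underline f$ under $\Pro^2_\theta$. Finally, for $p'\in\R^2$ and $v'\in\cX$,
\begin{equation}\label{eq:Y}
\cG_iY=\big(\cH_{p'}[v']-\cH_p[v_i]\big)Y,\qquad\text{where }Y=\exp\big(v'-v_i-(p'-p)\cdot x\big).
\end{equation}

\medskip\noindent\emph{Step 2. Long arcs on which $f$ is almost extremal.}
Since $H(0)<0$, we can fix $\beta>0$ and $v'\in\cX$, independent of $T$, with $\cH_0[v']\leq-2\beta$. By \eqref{eq:Y} with $p'=0$, the process $e^{\beta t}Y(X_t)$ is a positive supermartingale. Let $t_1=(5|p|\ell+r)/\beta$. We apply the maximal inequality for this supermartingale, and \eqref{eq:speed}, after each integer time $j\leq t_1$. Recall that $\osc(v'-v_i)\leq r/2$. Outside an event of probability at most $C\ell e^{-r/2}$, we obtain
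$$-p\cdot(X_t-X_j)\geq\beta(t-j)-r,\qquad|X_t-X_j|\leq C_1(t-j)+r$$
for all such $j$ and all $t\geq j$. Comparing a time $t$ with its integer part, we deduce that
\begin{equation}\label{eq:graph}
|X_{t'}-X_t|\leq C\big(|p\cdot(X_{t'}-X_t)|+r\big)\qquad\text{for }0\leq t\leq t'\leq t_1.
\end{equation}

Let $\theta_+$ and $\theta_-$ be a maximum point and a minimum point of $f$. By \eqref{eq:doob} and \eqref{eq:scales}, $f_t\geq\overline f-\eta$ on $[0,t_1]$ with $\Pro^1_{\theta_+}$-probability $1-o(1)$. Likewise $f_t\leq\underline f+\eta$ on $[0,t_1]$ with $\Pro^2_{\theta_-}$-probability $1-o(1)$.

Choose orthonormal coordinates with first axis along $-p$. Selecting sample paths and cutting them, we obtain two continuous arcs $\Gamma_\pm$ in the strip $0\leq x_1\leq5\ell$. Each joins the two sides of the strip and satisfies \eqref{eq:graph}. Moreover,
$$f(\theta_++\Omega x)\geq\overline f-\eta\ \text{ on }\Gamma_+,\qquad f(\theta_-+\Omega x)\leq\underline f+\eta\ \text{ on }\Gamma_-.$$

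On a given leaf $\theta$, call a set \emph{high} if $f\geq\overline f-2\eta$ on it, and \emph{low} if $f\leq\underline f+2\eta$ on it. A high set cannot meet a low set. Every disc of radius $r$ contains a point $x$ with $\dist(\theta+\Omega x,\theta_+)\leq\delta$, and then $x+\Gamma_+$ is high by \eqref{eq:scales}. In the same way, it contains a point $x$ such that $x+\Gamma_-$ is low.

\medskip\noindent\emph{Step 3. The arcs are almost straight and parallel.}
For $s\in[0,5\ell]$, choose a point $(s,y_\pm(s))$ of $\Gamma_\pm$. By \eqref{eq:graph}, any point of $\Gamma_\pm$ with abscissa $s'$ has its ordinate within $C(|s-s'|+r)$ of $y_\pm(s)$. For $b\geq0$, put $d_b(s)=y_+(s+b)-y_-(s)$. We claim that
\begin{equation}\label{eq:db}
|d_b(s_1)-d_b(s_2)|\leq Cr\qquad\text{for }0\leq s_1<s_2\leq5\ell-b.
\end{equation}
This is clear if $s_2-s_1\leq4r$. Otherwise we work on the leaf $\theta_-$, where $\Gamma_-$ is low. Take a high arc $x+\Gamma_+$ with $x$ within distance $r$ of the point $\big(-b,-\frac12(d_b(s_1)+d_b(s_2))\big)$. Both arcs contain subarcs that lie in the strip $s_1+r\leq x_1\leq s_2-r$ and join its sides. The ordinates of their endpoints differ by $\frac12(d_b(s_1)-d_b(s_2))+O(r)$ on the left side, and by $-\frac12(d_b(s_1)-d_b(s_2))+O(r)$ on the right side. If \eqref{eq:db} failed for a large $C$, these differences would have opposite signs and the arcs would meet. This proves the claim.

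For $0\leq s-b\leq s+b\leq5\ell$, we deduce that
$$y_+(s+b)-2y_+(s)+y_+(s-b)=\big[d_b(s)-d_b(s-b)\big]-\big[d_0(s)-d_0(s-b)\big]=O(r).$$
Let $\tilde y$ be $y_+$ minus the affine function with the same values at $0$ and $5\ell$. Taking $b=\min(s,5\ell-s)$ gives $2|\tilde y(s)|\leq Cr+\sup|\tilde y|$, hence $\sup|\tilde y|\leq Cr$. By \eqref{eq:db} with $b=0$, the function $y_+-y_-$ is constant up to $O(r)$. So $\Gamma_+$ and $\Gamma_-$ lie within $Cr$ of two parallel lines.

Let $n$ be a unit normal to these lines, with $n\cdot\xi^\perp\geq0$. From now on we use the coordinates $(x\cdot n^\perp,x\cdot n)$, and call the second one the \emph{height}. Since $r=o(W)$, the last paragraph of Step 2 gives the following property, on every leaf.
\begin{itemize}
\item[(A)] Every translate of $[-\ell',\ell']\times[-W,W]$ with $0<\ell'\leq2\ell$ contains a high arc and a low arc, each of which joins its two vertical sides.
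\end{itemize}

\medskip\noindent\emph{Step 4. A path that crosses the arcs makes many descents.}
Say that $z\in\R^2$ is \emph{admissible} if, with $R:=z\cdot n$ and $J:=\lfloor W/R\rfloor$,
\begin{equation}\label{eq:adm}
1\leq R\leq W,\qquad J|z|\leq\ell/100,\qquad J\dist(\Omega z,0)\leq3\delta,
\end{equation}
where the distance is taken in $\T$. Fix an admissible $z$. By \eqref{eq:scales}, a translation by $jz$ with $|j|\leq11J$ changes $f$ by at most $\eta$.

A \emph{descent} of a path is a time interval at the beginning of which $f\geq\overline f-3\eta$, and at the end of which $f\leq\overline f-h/2$. We claim that, on any leaf, a continuous path $\sigma$ which starts at $0$, stays in the disc of radius $\ell/2$ and reaches height $\pm5W$ has $J$ disjoint descents.

Suppose that $\sigma$ reaches height $5W$. In the other case, replace $n,z$ by $-n,-z$. By (A), there is a high arc $\Gamma$ joining the vertical sides of $[-\ell,\ell]\times[W,3W]$. The arcs $\Gamma_j=\Gamma+jz$, $0\leq j\leq J$, lie between the heights $W$ and $4W$ and extend horizontally beyond $\pm\ell/2$. Hence $\sigma$ meets each $\Gamma_j$, say at a time $\tau_j$. On these arcs, $f\geq\overline f-3\eta$.

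Arrange the $J+1$ times $\tau_j$ in increasing order, and let $\tau_i\leq\tau_j$ be two consecutive ones, with $i\neq j$. It suffices to show that $f\leq\overline f-h/2$ somewhere on $\sigma([\tau_i,\tau_j])$. If not, then $f>\overline f-h/2$ on the path-connected set
$$S=\Gamma_i\cup\sigma([\tau_i,\tau_j]).$$
This set meets its translate by $(j-i)z$, because $\sigma(\tau_j)\in\Gamma_j=\Gamma_i+(j-i)z$. Let $N$ be the least integer such that $N|j-i|R\geq5W$. Then $N|j-i|\leq5(J+1)+J\leq11J$. The set
$$S'=\bigcup_{l=0}^N\big(S+l(j-i)z\big)$$
is path-connected and lies in the vertical strip of half-width $2\ell$. Its heights cover an interval of length at least $5W$. By (A), it meets a low arc. But $f>\overline f-h/2-\eta>\underline f+2\eta$ on $S'$. This contradiction proves the claim.

\medskip\noindent\emph{Step 5. An upper bound for $H$.}
Let $t_0=\ell/(4C_1)$, and work under $\Pro^1_\theta$ for an arbitrary $\theta$. By \eqref{eq:doob}, from a point where $f\geq\overline f-3\eta$, the probability of reaching $\{f\leq\overline f-h/2\}$ within time $t_0$ is at most
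$$\frac{3\eta+2t_0/T}{h/2}\leq e^{-20}.$$
By the strong Markov property, the probability of $J$ disjoint descents before time $t_0$ is at most $e^{-20J}$. Step 4, \eqref{eq:speed} and the bound $J\leq W=o(\ell)$ give
$$\Pro^1_\theta\Big(\max_{t\leq t_0}|n\cdot X_t|\geq5W\Big)\leq e^{-20J}+4e^{-\ell/4}\leq e^{-19J}.$$
Using the strong Markov property again, the probability of reaching $5Wl$ is at most $e^{-19Jl}$ for every integer $l\geq0$. Since $W/R\leq2J$, we get
$$\Ex^1_\theta\,e^{|n\cdot X_{t_0}|/R}\leq\sum_{l\geq0}e^{10J(l+1)-19Jl}\leq e^{11J}.$$
This is uniform in $\theta$, so $\Ex^1_\theta\,e^{|n\cdot X_{Nt_0}|/R}\leq e^{11JN}$ for every integer $N\geq1$.

Let $p'=p\pm n/R$ and $\e>0$, and choose $v'\in\cX$ with $\cH_{p'}[v']\geq H(p')-\e$. By \eqref{eq:Y} and It\^o's formula,
$$\Ex^1_\theta\,Y(X_t)\geq Y(0)\,e^{(H(p')-\e-1/T)t}.$$
Take $t=Nt_0$, and let $N\to\infty$ and then $\e\to0$. As $v'-v_1$ is bounded, we find
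$$H\Big(p\pm\frac nR\Big)\leq\frac1T+\frac{11J}{t_0}\leq\frac{CW}{R\ell}.$$
Comparison with Lemma \ref{lem:curv} shows that, for every admissible $z$,
\begin{equation}\label{eq:star}
|n\cdot\xi|+\frac1R\leq\frac{CW}\ell=CT^{-0.45}.
\end{equation}

\medskip\noindent\emph{Step 6. Conclusion.}
We apply \eqref{eq:star} twice. First take $z$ within distance $r$ of $\frac W2n$, with $\dist(\Omega z,0)\leq\delta$. Then $W/3\leq R\leq W$ and $J\leq3$, so $z$ is admissible. Hence $|n\cdot\xi|\leq CT^{-0.45}$.

Next, since $\xi\in\mathcal D$, Lemma \ref{lem:fill}(ii) provides $z$ with
$$|z\cdot\xi|\leq T^{0.85},\qquad2T^{0.44}\leq z\cdot\xi^\perp\leq4T^{0.44},\qquad\dist(\Omega z,0)\leq T^{-0.61}.$$
By the bound on $n\cdot\xi$, we have $R=(1+o(1))\,z\cdot\xi^\perp+O(T^{0.40})$. Therefore $T^{0.44}\leq R\leq5T^{0.44}$ and $J\leq T^{0.09}$. It follows that $J|z|\leq2T^{0.94}$ and $J\dist(\Omega z,0)\leq\delta$, so $z$ is admissible. Now \eqref{eq:star} gives $T^{-0.44}\leq CT^{-0.45}$, which is false for large $T$.
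\end{proof}

\subsection{Existence of the Bloch solution}

From now on, $v_\e\in\cX$ denotes the solution of $\cH_p[v_\e]=\e v_\e$, for $0<\e\leq1$. The maximum principle gives $\|\e v_\e\|\leq C$. As $H(p)=0$, \eqref{eq:minmax} shows that $v_\e$ vanishes somewhere. Hence
\begin{equation}\label{eq:error}
\|\cH_p[v_\e]\|\leq\e\osc v_\e.
\end{equation}

\begin{lem}\label{lem:lip}
One has $\Lip v_\e\leq C\sqrt{\e^{-1}\osc v_\e}$.
\end{lem}

\begin{proof}
For $y\in\R^M$, let $\tilde v=\frac12\big(v_\e(\cdot+y)+v_\e(\cdot-y)\big)$. The convexity of $\cH_p$ and the smoothness of $V$ give $\cH_p[\tilde v]\leq\e\tilde v+C|y|^2$. Evaluating at a maximum point of $v_\e-\tilde v$, we get $v_\e\leq\tilde v+C|y|^2/\e$. So $v_\e$ is semiconvex on $\R^M$. At any point $\theta$, a subgradient $q$ satisfies
$$\osc v_\e\geq v_\e(\theta+y)-v_\e(\theta)\geq q\cdot y-C|y|^2/\e\qquad\text{for all }y.$$
Optimizing in $y$ gives the bound on $|q|$.
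\end{proof}

\begin{prop}\label{prop:exist}
The oscillation of $v_\e$ is bounded along the sequence $\e=2^{-j}$, and there is $v\in\cX$ with $\cH_p[v]=0$.
\end{prop}

\begin{proof}
Let $E=1+\max(\osc v_\e,\osc v_{\e/2})$ and $T=1/(\e E)$. Note that $T\geq1/C$. By \eqref{eq:error} and Lemma \ref{lem:lip}, the functions $v_1=v_\e$ and $v_2=v_{\e/2}$ satisfy
$$\|\cH_p[v_i]\|\leq1/T,\qquad\Lip v_i\leq CE\sqrt T.$$
By Lemma \ref{lem:fill}(i), any two points of $\T$ can be joined by a segment of length $C\delta^{-\tau}$ in a leaf, followed by a jump of size $\delta$. With \eqref{eq:grad}, this gives
$$E\leq1+C\delta^{-\tau}+C\delta E\sqrt T\qquad\text{for }0<\delta\leq1.$$
Taking for $\delta$ a small multiple of $T^{-1/2}$, we obtain $E\leq CT^{\tau/2}$. Then $1/\e=ET\leq CT^{1+\tau/2}$, so $T\geq\e^{-1/2}$ for small $\e$. All the assumptions of Proposition \ref{prop:key} hold, and
\begin{equation}\label{eq:cauchy}
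\osc(v_\e-v_{\e/2})\leq\e^{1/200}E.
\end{equation}
With $E_j=1+\osc v_{2^{-j}}$, this implies $E_{j+1}\leq E_j+2^{-j/200}\max(E_j,E_{j+1})$ for large $j$. Hence $(E_j)$ is bounded. By \eqref{eq:cauchy} again, $v_\e-v_\e(0)$ converges uniformly along $\e=2^{-j}$. By \eqref{eq:error} and elliptic estimates on the leaves, the limit $v$ belongs to $\cX$ and solves $\cH_p[v]=0$.
\end{proof}

\subsection{Smoothness and cell problems}

So far $v$ is only known to be continuous across the leaves. To go further, which is needed for the critical front, we apply Proposition \ref{prop:key} to the linear equation. Put
$$\psi_0=e^v,\qquad\cM=\Delta-2p\cdot\nabla+|p|^2+V.$$
Then $\cH_p[v']=e^{-v'}\cM e^{v'}$ for all $v'\in\cX$, and $\cM\psi_0=0$. The operator $\chi\mapsto\psi_0^{-1}\cM(\psi_0\chi)$ has no term of order zero. Looking at the extrema of $\chi$ on $\T$, we get two facts. Every function in $\cM\cX$ vanishes somewhere. By the strong maximum principle and the density of the leaves, the kernel of $\cM$ in $\cX$ is $\R\psi_0$.

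\begin{prop}\label{prop:smooth}
The function $\psi_0$ is smooth, and $C^\infty(\T)=\cM\,C^\infty(\T)+\R\psi_0$.
\end{prop}

\begin{proof}
\emph{Step 1. Derivatives of the resolvent.}
The semigroup generated by $\cM$ is
$$S_tf(\theta)=\Ex\big[e^{\Phi(\theta)}f(\theta+\Omega Z_t)\big],\qquad\Phi(\theta)=\int_0^t\big(V(\theta+\Omega Z_s)+|p|^2\big)\,ds,$$
where $Z_s=\sqrt2B_s-2ps$ and $B$ is a planar Brownian motion. Since $S_t\psi_0=\psi_0$, we have $C^{-1}\leq\Ex\,e^{\Phi(\theta)}\leq C$ for all $t$ and $\theta$. The derivatives of $\Phi$ in $\theta$ satisfy $|D^i\Phi|\leq C_it$. For $t\geq1$ and a unit vector $y\in\R^M$, Taylor's formula therefore gives
$$\Phi(\theta)+t^{-1/2}D\Phi(\theta)\cdot y\leq\Phi(\theta+t^{-1/2}y)+C.$$
Take exponentials and expectations, with $y$ ranging over the coordinate vectors and their opposites. This yields $\Ex[e^\Phi|D\Phi|^i]\leq C_it^{i/2}$. For $i\geq2$ we also have $|D^i\Phi|\leq C_it^{i/2}$. Differentiating under the expectation, we obtain
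$$\|S_tf\|_{C^m}\leq C_m(1+t)^{m/2}\|f\|_{C^m}.$$
For $0<\e\leq1$, let $Q_\e=\e\int_0^\infty e^{-\e t}S_t\,dt=\e(\e-\cM)^{-1}$. Its powers are averages of $S_t$ against Gamma densities. Hence $\|Q_\e^jf\|\leq C\|f\|$ and
\begin{equation}\label{eq:Q}
\|Q_\e^jf\|_{C^m}\leq C_{j,m}\,\e^{-m/2}\|f\|_{C^m}.
\end{equation}
On smooth functions,
\begin{equation}\label{eq:Qid}
\cM Q_\e=Q_\e\cM=\e(Q_\e-I),\qquad\frac d{d\e}Q_\e^j=-j\e^{-2}Q_\e^{j+1}\cM.
\end{equation}

\medskip\noindent\emph{Step 2. A gain of a small power.}
Let $g\in\cM\,C^\infty(\T)$ satisfy
$$\|g\|\leq1,\qquad\|\cM g\|\leq\e,\qquad\Lip g\leq\e^{-0.504}.$$
We claim that $\|g\|\leq C\e^{1/100}$, and we may assume that $\e$ is small. Let $\e'\in[\e/2,\e]$ be a power of $2$, and set
$$v_1=v_{\e'}-\min v_{\e'}+1,\qquad v_2=\ln(e^{v_1}+g).$$
By Proposition \ref{prop:exist}, \eqref{eq:error} and Lemma \ref{lem:lip}, both functions are bounded by $C$, have Lipschitz constant at most $C\e^{-0.504}$, and satisfy $\|\cH_p[v_i]\|\leq C\e$. Proposition \ref{prop:key}, with $E=C$ and $T=1/(C\e)$, gives $\osc\ln(1+ge^{-v_1})\leq C\e^{1/100}$. As $g$ vanishes somewhere, the claim follows.

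\medskip\noindent\emph{Step 3. Iteration.}
Fix $f\in C^\infty(\T)$, and put $g_j=Q_\e^j\cM f=\cM Q_\e^jf$. Constants now depend on $f$ and $j$, but not on $\e$. We show by induction that
$$\|g_j\|\leq C\e^{j/100}.$$
This is clear for $j=0$. If it holds for $j$, then $\|g_{j+1}\|\leq C\e^{j/100}$, and $\|\cM g_{j+1}\|\leq C\e^{1+j/100}$ by \eqref{eq:Qid}. By interpolation and \eqref{eq:Q}, for $m$ large enough,
$$\Lip g_{j+1}\leq C\|g_{j+1}\|^{1-1/m}\|g_{j+1}\|_{C^m}^{1/m}\leq C\e^{j/100-0.504}.$$
Step 2 applies to $g_{j+1}/(C\e^{j/100})$ and completes the induction. Interpolating between $C^0$ and $C^{2m}$, we deduce that
\begin{equation}\label{eq:gj}
\|g_j\|_{C^m}\leq C\e^{j/200-m/2}\qquad\text{for all }j,m.
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Fix $m\geq2$ and then $j$ large. By \eqref{eq:Qid} and \eqref{eq:gj}, the derivative of $Q_\e^jf$ in $\e$ is $O(\e)$ in $C^m$. So $Q_\e^jf=\Pi f+O(\e^2)$ in $C^m$, for some function $\Pi f$. This limit does not depend on the large integer $j$, because $Q_\e^{j+1}f-Q_\e^jf=g_{j+1}/\e$. Thus $\Pi f$ is smooth. Moreover $\cM\Pi f=\lim g_j=0$, so $\Pi f\in\R\psi_0$. Since $\Pi1\geq C^{-1}$, the function $\psi_0$ is smooth.

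As $\Pi\psi_0=\psi_0$, it remains to solve $\cM\chi=f$ when $\Pi f=0$. In this case the formula
$$\chi=-\sum_{i=1}^jQ_1^if-j\int_0^1\e^{-2}Q_\e^{j+1}f\,d\e$$
defines a function in $C^m$. By \eqref{eq:Qid}, $\cM\chi=(f-Q_1^jf)+(Q_1^jf-\Pi f)=f$. The solutions obtained for different $m$ differ by multiples of $\psi_0$, so $\chi$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloch}]
Statement (i) holds with $\psi=\psi_0/\sqrt a$, by \eqref{eq:liouville} and the description of the kernel of $\cM$.

For (ii), consider
$$\cG\chi:=\nabla\cdot(a\nabla\chi)+2a(\nabla\ln\psi-p)\cdot\nabla\chi=a\,\psi_0^{-1}\cM(\psi_0\chi).$$
By Proposition \ref{prop:smooth}, the range of $\cG$ in $C^\infty(\T)$ has codimension at most one. It does not contain the function $1$. Hence, for each $f\in C^\infty(\T)$, there is a unique number $\langle f\rangle$ such that $\cG\chi+f=\langle f\rangle$ has a smooth solution. If $f\geq0$ and $\langle f\rangle\leq0$, then $\chi$ is constant by the strong maximum principle, and $f\equiv0$.

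The function $\cG(q\cdot x)$ is smooth on $\T$ and linear in $q$. So there are a vector $\nu$, a quadratic form $\mathcal Q$, and smooth functions $\chi_q$ and $\chi_q'$, respectively linear and quadratic in $q$, such that
\begin{equation}\label{eq:cell}
\cG(\chi_q-q\cdot x)=\nu\cdot q,\qquad\cG\chi_q'+a|\nabla\chi_q-q|^2=\mathcal Q(q).
\end{equation}
For $q\neq0$ we have $\nabla\chi_q\not\equiv q$, because $\chi_q$ is bounded. Thus $\mathcal Q(q)>0$. Now use the identity
$$F_{p+q}[\ln\psi+y]=\gamma+\cG(y-q\cdot x)+a|\nabla y-q|^2$$
with $y=\chi_q+\chi_q'$. Its right-hand side equals $\gamma+\nu\cdot q+\mathcal Q(q)+O(|q|^3)$, and \eqref{eq:minmax} gives the expansion of $k$. By convexity, $\nu\cdot p\geq\gamma-\lambda_1>0$, so $\nu\neq0$. Since $p$ is the maximizer in \eqref{eq:mu}, $\nu$ is a positive multiple of $\xi$.
\end{proof}

\section{Construction of the fronts}

In the next two subsections, $(\gamma,\xi)$ is a regular pair such that
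\begin{equation}\label{eq:sub}
\nu\cdot p\leq\gamma.
\end{equation}
We follow the method of sub and supersolutions used in the periodic case \cite{BHR,Hamel} and in \cite{NR}. The sliding argument in Proposition \ref{prop:front} is adapted from \cite{NR}.

\subsection{Construction of sub and supersolutions}

Let $(P_\theta)$ be equation \eqref{eq:main} with $\Omega x$ replaced by $\theta+\Omega x$. A function of $(\zeta,\theta)\in\R\times\T$ is viewed as a function of $(t,x)$, for $(P_\theta)$, by evaluating it at $(p\cdot x-\gamma t,\theta+\Omega x)$. In particular, we write $\zeta=p\cdot x-\gamma t$.

\begin{lem}\label{lem:barriers}
There are continuous functions $0\leq\underline U\leq\overline U\leq1$ on $\R\times\T$ which are respectively a generalized subsolution and a generalized supersolution of every $(P_\theta)$. The function $\overline U$ is nonincreasing in $\zeta$. As $\zeta\to+\infty$, both functions are equivalent, uniformly in $\theta$, to $e^{-\zeta}\psi$ if $\nu\cdot p<\gamma$, and to $\zeta e^{-\zeta}\psi$ if $\nu\cdot p=\gamma$.
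\end{lem}

\begin{proof}
By Theorem \ref{thm:bloch}(ii),
$$k((1+\e)p)-(1+\e)\gamma=\e(\nu\cdot p-\gamma)+\e^2\mathcal Q(p)+O(\e^3).$$
Fix a small $\e\in(0,1)$ for which this quantity is negative if $\nu\cdot p<\gamma$, and positive if $\nu\cdot p=\gamma$. Choose $v'\in\cX$ with $F_{(1+\e)p}[v']$ uniformly close to $k((1+\e)p)$. For some $\delta>0$, the function $Z=e^{v'-(1+\e)\zeta}$ then satisfies $(\partial_t-\cL)Z\geq\delta Z$ in the first case, and $(\partial_t-\cL)Z\leq-\delta Z$ in the second.

\emph{Case $\nu\cdot p<\gamma$.} The function $e^{-\zeta}\psi$ solves the linearized equation. Set
$$\overline U=\min\{1,e^{-\zeta}\psi\},\qquad\underline U=\max\{0,e^{-\zeta}\psi-AZ\}.$$
For $A\geq1$ large, $\underline U$ is positive only where $\zeta$ is large. There, $\underline U\leq1$ and
$$(\partial_t-\cL)\underline U\leq-\delta Z\leq-c\,e^{-2\zeta}\psi^2\leq-c\,\underline U^2.$$

\emph{Case $\nu\cdot p=\gamma$.} By \eqref{eq:cell}, $(\partial_t-\cG)(\zeta-\chi_p)=\nu\cdot p-\gamma=0$. So $e^{-\zeta}\psi\,(\zeta-\chi_p+B)$ solves the linearized equation for every constant $B$. Set $\overline U=1$ and $\underline U=0$ for $\zeta\leq0$. For $\zeta\geq0$, set
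$$\overline U=\min\{1,\ e^{-\zeta}\psi\,(\zeta-\chi_p+B)\},\qquad
\underline U=\max\{0,\ e^{-\zeta}\psi\,(\zeta-\chi_p-B)+Z\}.$$
If $B$ is large, then $\overline U=1$ near $\zeta=0$, and $\overline U$ is nonincreasing in $\zeta$. Moreover $\underline U\leq e^{-\zeta}\psi\max\{0,\zeta-B/2\}$. So $\underline U$ is positive only where $\zeta>B/2$. There, for $B$ large, $\underline U\leq\overline U$ and
$$(\partial_t-\cL)\underline U\leq-\delta Z\leq-c\,\zeta^2e^{-2\zeta}\psi^2\leq-c\,\underline U^2.\qedhere$$
\end{proof}

\subsection{Asymptotics and quasiperiodicity of the profile}

\begin{prop}\label{prop:front}
Under \eqref{eq:sub}, there is a time-increasing planar front with normal $p/|p|$ and speed $\gamma/|p|$, which lies between $\underline U$ and $\overline U$.
\end{prop}

\begin{proof}
Let $\mathcal F_\theta$ be the set of entire solutions of $(P_\theta)$ which are nondecreasing in $t$ and lie between $\underline U$ and $\overline U$.

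\emph{Existence.} Let $u_\sigma$ be the solution for $t>\sigma$ which equals $\overline U$ at time $\sigma$. By comparison, it lies between $\underline U$ and $\overline U$, and it is nondecreasing with respect to $\sigma$. So it converges to an entire solution $u$ as $\sigma\to-\infty$. The monotonicity of $\overline U$ gives $u_\sigma(t+h,x)\geq u_{\sigma-h}(t,x)$ for $h>0$. Hence $u\in\mathcal F_\theta$.

\emph{Asymptotics.} The function $\underline U$ is positive for large $\zeta$. By monotonicity in time, the elements of $\mathcal F_\theta$ are bounded from below by a positive constant on each set $\{\zeta\leq\zeta_0\}$, uniformly in $\theta$. Consider a sequence of such solutions, translated to points where $\zeta\to-\infty$. A subsequence converges to an entire solution of some $(P_{\theta'})$, with positive infimum and bounded by $1$. Comparison with the equation $\dot y=(\min c)\,y(1-y)$ shows that this limit equals $1$. Therefore the elements of $\mathcal F_\theta$ tend to $1$ as $\zeta\to-\infty$, uniformly in $\theta$.

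\emph{Uniqueness.} Let $u_1,u_2\in\mathcal F_\theta$, and suppose that $\kappa:=\sup u_1/u_2>1$. The ratio is bounded and tends to $1$ as $\zeta\to\pm\infty$. So $\zeta$ stays bounded along a maximizing sequence. Translating along it and passing to the limit, we may assume that $\kappa u_2-u_1\geq0$ vanishes at a point where $u_2>0$. At this point,
$$0\geq(\kappa u_2-u_1)_t-\nabla\cdot\big(a\nabla(\kappa u_2-u_1)\big)=c\,u_1(u_1-u_2)>0,$$
which is absurd. Thus $u_1\leq u_2$, and by symmetry $\mathcal F_\theta$ has a single element $u^\theta$.

\emph{The profile.} By uniqueness and parabolic estimates, $u^\theta(t,x)$ is continuous in $(\theta,t,x)$. Uniqueness also gives
$$u^\theta\Big(t+\frac{p\cdot y}\gamma,\,x+y\Big)=u^{\theta+\Omega y}(t,x)\qquad\text{for all }y\in\R^2.$$
Put $e=p/|p|$, $s=\gamma/|p|$ and $U(z,\theta)=u^\theta(-z/s,0)$. Then $u^0(t,x)=U(x\cdot e-st,\Omega x)$, and $U$ has the properties required in Definition \ref{def:front}. The strong maximum principle, applied to $u^0_t\geq0$, gives $u^0_t>0$.
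\end{proof}

\subsection{Existence of fronts with supercritical speeds}\label{sec:super}

\begin{lem}\label{lem:super}
Let $(\gamma,\xi)$ be regular, and suppose that $\gamma'/\mu(\gamma',\xi)<\gamma/\mu(\gamma,\xi)$ for some $\gamma'>\gamma$. Then $\nu\cdot p<\gamma$.
\end{lem}

\begin{proof}
Let $w=\gamma/\mu(\gamma,\xi)$, and take $p'$ with $k(p')\leq\gamma'$ and $p'\cdot\xi=\mu(\gamma',\xi)>\gamma'/w$. By the convexity of $k$,
$$\gamma'-\gamma\geq\nu\cdot(p'-p)=|\nu|\,(p'\cdot\xi-p\cdot\xi)>|\nu|\,\frac{\gamma'-\gamma}w.$$
So $|\nu|<w$, and $\nu\cdot p=|\nu|\gamma/w<\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fronts}(i) for $w>w^*(\xi)$]
By Fubini's theorem, almost every $\xi$ is such that $(\gamma,\xi)$ is regular for almost every $\gamma$. Fix such a $\xi$, with $w^*(\xi)<\underline w(\xi)$. The function $\gamma\mapsto\gamma/\mu(\gamma,\xi)$ tends to $\underline w(\xi)$ as $\gamma\searrow\lambda_1$, and to $+\infty$ as $\gamma\to+\infty$. It therefore attains its minimum $w^*(\xi)$ at some $\gamma^*>\lambda_1$. It is also locally Lipschitz continuous, so it maps null sets to null sets.

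Hence, for almost every $w\in(w^*(\xi),\underline w(\xi))$, the smallest solution $\gamma$ of $\gamma/\mu(\gamma,\xi)=w$ gives a regular pair. As $\gamma<\gamma^*$, Lemma \ref{lem:super} yields $\nu\cdot p<\gamma$, and Proposition \ref{prop:front} provides the front. Finally, $p\cdot\xi=\gamma/w$ means that $s=w\,e\cdot\xi$.
\end{proof}

\subsection{Non-existence of fronts with speed less than $w^*$}

\begin{proof}[Proof of Theorem \ref{thm:fronts}(ii)]
We use the spreading theorem for almost periodic media \cite{BN}. It states that a solution of \eqref{eq:main} with a continuous, compactly supported initial datum $0\leq u_0\leq1$, $u_0\not\equiv0$, satisfies $u(t,wt\xi)\to1$ as $t\to+\infty$ whenever $0\leq w<w^*(\xi)$.

A planar front lies above such a solution. If $s<w^*(\xi)\,e\cdot\xi$, choose $w\in(0,w^*(\xi))$ with $s<w\,e\cdot\xi$. The value of the front at $(t,wt\xi)$ is $U((w\,e\cdot\xi-s)t,wt\,\Omega\xi)$, which tends to $0$. This is a contradiction.
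\end{proof}

\subsection{The critical front}\label{sec:critical}

The critical pairs form a null set, so their regularity does not follow from Fubini's theorem. We obtain it from the convexity of the spreading set.

\begin{proof}[Proof of Theorem \ref{thm:fronts}(i) for $w=w^*(\xi)$]
The function
$$\mu^*(y):=\sup_{\gamma>\lambda_1}\frac{\mu(\gamma,y)}\gamma$$
is finite, convex and positively homogeneous on $\R^2$, and equals $1/w^*$ on $\Sp$. Almost every $\xi\in\Sp$ belongs to $\mathcal D$ and satisfies $\mu^*(\xi+y)+\mu^*(\xi-y)-2\mu^*(\xi)\leq C|y|^2$ for some $C$ and all $y$. Fix such a $\xi$, with $w^*(\xi)<\underline w(\xi)$, and let $\gamma$ be the smallest minimizer of $\gamma/\mu(\gamma,\xi)$. Then $\mu(\gamma,\cdot)\leq\gamma\mu^*$, with equality at $\xi$. This implies \eqref{eq:second}, so $(\gamma,\xi)$ is regular.

By the definition of $w^*$, we have $k(q)\geq w^*(\xi)\,q\cdot\xi$ for all $q$, with equality at $q=p$. Since $k$ is differentiable at $p$, it follows that
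\begin{equation}\label{eq:crit}
\nabla k(p)=w^*(\xi)\,\xi,\qquad\nabla k(p)\cdot p=k(p).
\end{equation}
Thus $\nu\cdot p=\gamma$, and Proposition \ref{prop:front} provides the front.
\end{proof}

\subsection{Proofs of Corollary \ref{cor} and Lemma \ref{lem:nonempty}}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $\mathcal O$ be the set of pairs $(\gamma,\xi)$ such that $\gamma'/\mu(\gamma',\xi)<\gamma/\mu(\gamma,\xi)$ for some $\gamma'>\gamma$. It is open, and nonempty by assumption. Let $\mathcal P$ be the set of vectors $p(\gamma,\xi)$ given by the regular pairs in $\mathcal O$. For $p\in\mathcal P$, the convexity of $k$ and Theorem \ref{thm:bloch}(ii) give $|\nabla k(p')-\nabla k(p)|\leq C_p|p'-p|$ when $p'\in\mathcal P$ is close to $p$. So the map $p\mapsto(\gamma,\xi)=(k(p),\nabla k(p)/|\nabla k(p)|)$ is pointwise Lipschitz continuous on $\mathcal P$, and sends null sets to null sets. Its image has full measure in $\mathcal O$. Hence $\mathcal P$ is not negligible.

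By Lemma \ref{lem:super} and Proposition \ref{prop:front}, each $p\in\mathcal P$ yields a front with $(e,s)=\Psi(p):=(p/|p|,k(p)/|p|)$. The map $\Psi$ is differentiable at each $p\in\mathcal P$, and its differential is invertible because $\nu\cdot p\neq k(p)$. So $\mathcal P$ is a countable union of sets on which $\Psi$ has a Lipschitz inverse. Therefore $\Psi(\mathcal P)$ is not negligible.

(ii) We have $\mathcal W=\{x:\ q\cdot x\leq k(q)\text{ for all }q\}$, a compact convex neighbourhood of $0$. Suppose that its boundary contains a segment. By Section \ref{sec:critical}, there is an interior point $\nu$ of this segment of the form \eqref{eq:crit}. The line $p\cdot x=k(p)$ supports $\mathcal W$ at $\nu$, so it contains the segment. For any point $\nu'$ of the segment we then have $k(q)\geq q\cdot\nu'$ for all $q$, with equality at $p$. This forces $\nu'=\nabla k(p)=\nu$, a contradiction.
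\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonempty}]
If $c$ is constant, then $\lambda_1=c$ by \eqref{eq:minmax} with $v=0$, and the lower bound of Lemma \ref{lem:k} gives $\underline\mu\equiv0$.

In general, fix $\gamma_0>\lambda_1$ such that $\mu(\gamma_0,\xi)>2\underline\mu(\xi)$ for all $\xi\in\Sp$. Adding $c_0$ to $c$ adds $c_0$ to $k$ and leaves $\underline\mu$ unchanged. For $c_0\geq\gamma_0$, the new thresholds satisfy
$$w^*(\xi)\leq\frac{\gamma_0+c_0}{\mu(\gamma_0,\xi)}<\frac{\lambda_1+c_0}{\underline\mu(\xi)}=\underline w(\xi).\qedhere$$
\end{proof}

\end{document}
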